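\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newtheorem{conj}[equation]{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Stb}{\mathrm{Stb}}
\newcommand{\Drig}{\mathbf{D}^{\dagger}_{\mathrm{rig}}}
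\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Ddif}{\mathbf{D}^{+}_{\mathrm{dif}}}
\newcommand{\Hf}{H^1_{\mathrm{f}}}
\newcommand{\ioc}{\iota_{\mathrm{c}}}
\newcommand{\iof}{\iota_{\mathrm{f}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The spherical factor of the $\Ll$-invariant for Siegel-Hilbert forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study the factor which the spherical primes contribute to the Greenberg-Benois $\Ll$-invariant of the standard Galois representation of a Siegel-Hilbert form. When these primes have degree one, we show that a form which is generic at $p$ is a $p$-adic limit of forms for which this factor is non-zero for all $p$-stabilizations at once. We also express the factor, in any finite slope, as a Jacobian of Hecke eigenvalues on an even orthogonal group.

\tableofcontents

\section{Introduction}

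Let $V$ be the $p$-adic realization of a motive which is critical at $s=0$, and let $D$ be a regular submodule. The $p$-adic $L$-function of $(V,D)$ should take at $s=0$ the value $E(D)L(V,0)/\Omega$, where $E(D)$ is a product of Euler factors. When some of these vanish, Greenberg \cite{Gre} and Benois \cite{Ben} predict the following.

\begin{conj}\label{conjGB}
Suppose that $L(V,0)\neq0$ and that $r$ factors of $E(D)$ vanish. Then the $p$-adic $L$-function has a zero of order exactly $r$, with leading coefficient $\Ll(V,D)E^*(D)L(V,0)/\Omega$, where $E^*(D)$ is the product of the other factors. In particular $\Ll(V,D)\neq0$.
\end{conj}

The number $\Ll(V,D)$ is defined by Galois cohomology. This paper concerns its non-vanishing and its calculation for standard representations.

Let $F$ be a totally real field and $\pi$ a cuspidal Siegel-Hilbert eigenform over $F$ of genus $g\geq1$ and cohomological weight. We suppose that each $\pi_\pp$, $\pp\mid p$, is spherical or Steinberg, and we write $S^{\Sph}$ and $S^{\Stb}$ for the two sets of primes. Put $V=V_{\mathrm{sta}}\otimes\chi$. Here $V_{\mathrm{sta}}$ is the standard representation, of dimension $2g+1$, and $\chi$ is a character with $\chi^2=1$, split above $p$, of sign $(-1)^{g+1}$ at every real place. The twist changes nothing at $p$ and makes $s=0$ critical; for odd $g$ one may take $\chi=1$. As in \cite{Ros}, we assume throughout:
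\begin{itemize}
\item[\bfseries C1)] $\Hf(F,V)=\Hf(F,V(1))=0$;
\item[\bfseries R)] $V$ is absolutely irreducible, and at each $\pp\mid p$ its $2g+1$ Frobenius eigenvalues are distinct.
\end{itemize}
A \emph{$p$-stabilization} $D$ is a choice, for each $\pp\mid p$, of an isotropic $(\varphi,N)$-submodule $D_\pp$ of rank $g$ in $\mathbf{D}_{\mathrm{st}}(V_\pp)$. There are $2^g$ choices at a spherical prime and one at a Steinberg prime. If $D$ is regular, each $\pp$ gives one trivial zero. For $p$ unramified, Rosso \cite[Theorem 1.3]{Ros} proves
\begin{align}\label{Rosso}
\Ll(V,D)=\Ll(V,D)^{\Sph}\prod_{\pp\in S^{\Stb}}-\frac{1}{f_\pp}\frac{\mathrm{d}\log_p\beta_\pp(k)}{\mathrm{d}k},
\end{align}
where $f_\pp$ is the residue degree and $\beta_\pp(k)$ is a Hecke eigenvalue in a family through $\pi$. The Steinberg factors are local. The factor $\Ll(V,D)^{\Sph}$ is a global regulator and is left undetermined. For a given $\pi$ and almost all $p$ it is the whole $\Ll$-invariant.

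Formulas for this regulator are due to Hida \cite{Hid} for the adjoint square and to Harron and Jorza \cite{HJ} for symmetric powers of Hilbert forms. The derivative formula of Liu and Rosso \cite{LR} treats semistable trivial zeros, where the invariant is local. Non-vanishing is known for Tate curves \cite{BDGP} and for certain CM forms \cite{Har}, and by continuity it spreads to ordinary families through such points. For $g=1$ and $F=\Q$ it holds generically, because the invariant is then the logarithmic derivative of the non-constant function $a_p(k)$. This last argument does not apply when $g>1$, nor when there are several primes above $p$.

Following Chenevier \cite{Che}, we call a crystalline representation \emph{generic} if all its refinements are non-critical, that is, if every $\varphi$-stable subspace of $\Dcris$ is in general position with respect to the Hodge filtration. Our main result is the following.

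\begin{theo}\label{teoNV}
Let $p$ be odd. Suppose that $S^{\Sph}\neq\emptyset$, and that $F_\pp=\Q_p$ and $V_\pp$ is generic for every $\pp\in S^{\Sph}$. Then for every $m$ there is a Siegel-Hilbert eigenform $\pi'$, with the same sets $S^{\Sph}$, $S^{\Stb}$ and satisfying all the same hypotheses, such that $\mathrm{Tr}\,V'\equiv\mathrm{Tr}\,V \bmod p^m$ and
\begin{align*}
\Ll(V',D)^{\Sph}\neq0\quad\text{for every $p$-stabilization $D$ of $\pi'$.}
\end{align*}
The forms $\pi'$ are unramified outside a finite set which does not depend on $m$.
\end{theo}

The proof is quantitative. We increase the top Hodge-Tate weight by $k_N=p^{2N}+(p-2)p^N$ along a family. For the $p$-stabilizations opposite to the family, we find that $|\Ll^{\Sph}|_p$ is at least a constant times $p^{2N\#S^{\Sph}}$ (Proposition \ref{step}). Symmetric powers satisfy the hypotheses of the theorem, and this gives an unconditional statement.

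\begin{coro}\label{coro}
Let $p$ be odd and totally split in $F$, and let $g\geq1$. There are infinitely many Siegel-Hilbert eigenforms of genus $g$, spherical above $p$ and satisfying {\bfseries C1} for a suitable $\chi$, all of whose $2^{g[F:\Q]}$ $p$-stabilizations are regular and have $\Ll(V,D)\neq0$. For $g\geq2$ they can be chosen not to be symmetric powers.
\end{coro}

Our second theorem calculates the factor missing from (\ref{Rosso}). It allows any ramification at $p$ and requires no genericity. Let $H$ be the special orthogonal group of a totally definite quadratic space of dimension $2g+2$ and discriminant $\chi$, quasi-split at all finite places. Such a group exists unless $\chi=1$, $g\equiv1\bmod4$ and $[F:\Q]$ is odd. The representation $V\oplus1$ and $D$ define a point $x$ on the eigenvariety of $H$. Compared with $\mathrm{Sp}_{2g}$, the group $H$ has one more weight $\kappa_\tau$ for each embedding $\tau$, and one more normalized Hecke eigenvalue $\theta_\pp$ for each $\pp\mid p$. At $x$ we have $\kappa_\tau=0$ and $\theta_\pp=1$. Let $\partial/\partial\kappa_\qq$ be the derivative at $x$ along the line on which the $\kappa_\tau$ with $\tau$ above $\qq$ are equal and all other weights are fixed.

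\begin{theo}\label{teoJac}
Suppose that $H$ exists and that $D$ is a regular $p$-stabilization. On any branch of the eigenvariety at $x$ the derivatives below exist, and
\begin{align*}
\Ll(V,D)=\det\left(-\frac{1}{[F_\pp:\Q_p]}\frac{\partial\log_p\theta_\pp}{\partial\kappa_\qq}\right)_{\pp,\qq\mid p}.
\end{align*}
The factor $\Ll(V,D)^{\Sph}$ is the principal minor indexed by $S^{\Sph}$.
\end{theo}

We do not assume that the eigenvariety is \'etale over the weight space.

These results fall short of Conjecture \ref{conjGB}. Theorem \ref{teoNV} does not decide whether the invariant of the given form $\pi$ vanishes, and it does not give generic non-vanishing on every component of the eigenvariety. We prove nothing about the derivative of the $p$-adic $L$-function.

Several ideas come from earlier work. Moving along one refinement and then along another is the infinite fern of Gouv\^ea-Mazur \cite{GM} and Chenevier \cite{Che}. The description of rank one extensions by the Kubota-Leopoldt distribution goes back to Colmez \cite{Col}. Large $\Ll$-invariants of elliptic newforms were related to the size of $p$-adic families by Bergdall \cite{Ber}. The construction of a cocycle at a reducible point follows Ribet's method as developed in \cite{BC}. We use the endoscopic classification \cite{Art,Tai1,CZ}; for the results on which it rests see \cite{AGIKMS,HD}.

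Section \ref{local} contains the local estimate behind Theorem \ref{teoNV}. In Section \ref{SecLinv} we make the definition of the $\Ll$-invariant explicit for $V$. Theorem \ref{teoNV} and Corollary \ref{coro} are proved in Section \ref{SecNV}, and Theorem \ref{teoJac} in Section \ref{SecJac}.

\section{\texorpdfstring{An estimate for extensions of rank one $(\varphi,\G)$-modules}{An estimate for extensions of rank one (phi,Gamma)-modules}}\label{local}

In this section $p$ is odd. Let $E$ be a finite extension of $\Q_p$, enlarged when necessary. Let $\rr$ be the Robba ring over $E$ in the variable $T$, with its operators $\varphi$, $\psi$ and a generator $\gamma$ of $\G=\Z_p^\times$. Put $t=\log(1+T)$, $\partial=(1+T)\frac{\mathrm{d}}{\mathrm{d}T}$ and $\nabla=t\partial$.

We identify the subring $\rr^+$ of power series with the distributions on $\Z_p$, whose variable is $u$. Then $\partial$ is multiplication by $u$, and $X^\times=(1-\varphi\psi)X$ is the restriction to $\Z_p^\times$. We recall two facts from \cite{Col,Col2}. If $a\notin p^\Z$, then $a\varphi-1$ is bijective on $\rr^+$. The non-zero eigenvalues of $\psi$ on $\rr/\rr^+$ are the $p^j$, $j\geq0$, with eigenlines spanned by $\partial^j(1/T)$. For the cohomology of $(\varphi,\G)$-modules in families we use \cite{KPX}.

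Let $A$ be the algebra of a closed disc with centre $x$; we shrink the disc freely. Let $\delta:\Q_p^\times\to A^\times$ be a character and $a=\delta(p)$. We say that a point has \emph{weight $h$} if $\delta$ specializes there to $u\mapsto u^h$ on $\Z_p^\times$, and we then put $\alpha=ap^{-h}$. We suppose that $a(x)\notin p^\Z$, that $x$ has integral weight $h_0\geq1$, and that we are given points $x_N\to x$ of weight
\begin{align*}
h=h_0+k_N,\qquad k_N=p^{2N}+(p-2)p^N.
\end{align*}
Note that $(p-1)p^N$ divides $k_N$. The symbols $O(\cdot)$ and $o(\cdot)$ bound $p$-adic absolute values at $x_N$ as $N\to\infty$, uniformly in all summation indices.

For $0\leq i<p$ and $j\geq1$ put
\begin{align*}
G_{i,j}=\partial^{j-1}\frac{(1+T)^i}{(1+T)^p-1}.
\end{align*}
Its poles are the points $\zeta-1$ with $\zeta^p=1$, with polar part $\zeta^ip^{-1}(-1)^{j-1}(j-1)!\,t^{-j}$. We have $\sum_iG_{i,j}=\partial^{j-1}(1/T)$. These sums form a bounded subset of $\rr$, because $\partial$ preserves $\sum_m\Z\,m!\,T^{-m-1}$. So do the $G_{i,j}$, which are their images under the projectors $(1+T)^i\varphi\psi(1+T)^{-i}$.

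The element $\mu=(\chi_{\mathrm{cycl}}(\gamma)\gamma-1)(1/T)^\times$ is a measure on $\Z_p^\times$. Define $P\in\rr_A^{\psi=0}$ (using \cite[Theorem 3.1.1]{KPX}) and $Q\in\rr_A^+$ by
\begin{align*}
(\delta(\gamma)\gamma-1)P=\delta(u)u^{-1}\mu=(a\varphi-1)Q.
\end{align*}
Then $(P,Q)$ is a $1$-cocycle for $\rr_A(\delta)$. At a point of weight $h\geq1$, uniqueness gives $P=\sum_{i\neq0}G_{i,h}$.

\begin{lemma}\label{cocycle}
At a point of weight $h\geq1$ there is a unique $f\in t^{-h}\rr^+$ with $(a\varphi-1)f=P$ and $(\delta(\gamma)\gamma-1)f=Q$. If $\zeta$ has order $p^n$, the polar part of $f$ at $\zeta-1$ is $r_nt^{-h}$, where
\begin{align*}
r_0=(-1)^{h-1}(h-1)!\,\frac{1-p^{-1}}{\alpha-1},\qquad
r_n=(-1)^{h-1}(h-1)!\,\alpha^{n-1}\frac{\alpha-p^{-1}}{\alpha-1}\quad(n\geq1).
\end{align*}
For $0\leq m<h_0$, the class of $(P,Q)$ is a basis of $H^1(t^{-m}\rr_A(\delta))$.
\end{lemma}
\begin{proof}
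The operator $a\varphi-1$ is bijective on $\rr^+$ and on $t^{-h}\rr^+$. So the first equation defines $f$, and the second follows. Since $(\nabla+h)P\in\rr^+$, also $(\nabla+h)f\in\rr^+$, and the polar parts of $f$ are multiples of $t^{-h}$. Put $k=(-1)^{h-1}(h-1)!$. Comparing polar parts in the first equation gives $(\alpha-1)r_0=k(1-p^{-1})$, $\alpha r_0-r_1=-k/p$, and $\alpha r_{n-1}=r_n$ for $n\geq2$.

The module $H^1(t^{-m}\rr_A(\delta))$ is free of rank one and commutes with base change, since $a(x)\notin p^\Z$. At $x$, the only element of $\rr(\delta)[1/t]$ with coboundary $(P,Q)$ is $f$. It does not lie in $t^{-m}\rr$, because all the $r_n$ are non-zero.
\end{proof}

An element $X\in(t^{-h}\rr)^{\psi=1}$ is the $\gamma$-component of a cocycle. It defines a class $[X]$ in $H^1(t^{-h}\rr)=H^1(\rr)=\Hom(\Q_p^\times,E)$, and we need its value at $p$.

For $X\in t^{-h}\rr^+$ and $k\geq0$, let $\mm_X(k)/k!$ be the coefficient of $t^k$ in the expansion of $X^\times$ at $T=0$. The operator $\binom{\nabla+h}{h}=\partial^ht^h/h!$ sends $X$ into $\rr^+$ and multiplies $\mm_X(k)$ by $\binom{k+h}{h}$. Hence, on multiples $k$ of $p-1$ which are $p$-adically close to $0$, the function $\mm_X(k)$ is analytic. Let $\mm'(X)$ be its derivative at $0$. On $\rr^+$ this is the continuous form $\int_{\Z_p^\times}\log_pu\,\mathrm{d}X$.

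\begin{lemma}\label{valuep}
There is a constant $C_0\neq0$, independent of $h$, such that $[X](p)=C_0\,\mm'(X)$ for all $X\in(t^{-h}\rr^+)^{\psi=1}$.
\end{lemma}
\begin{proof}
Here $X^\times=(1-\varphi)X$, so $\mm_X(0)=0$. Both sides are therefore unchanged when we apply $\gamma$ or $\binom{\nabla+h}{h}$ to $X$, and we may suppose $X\in\rr^+$. The group $\G$ acts by $\chi_{\mathrm{cycl}}^{-1}$ on the lines $\rr^{\psi=1}/\rr^{+,\psi=1}$ and $\rr/(\psi-1)$. Thus $H^1(\rr)=\rr^{+,\psi=1}/(\gamma-1)$. On this plane both forms kill $[1]$, which is a non-zero multiple of $\log_p$. The form $\mm'$ is non-zero, because $X^\times$ can be any distribution on $\Z_p^\times$ of total mass zero.
\end{proof}

\begin{theo}\label{estimate}
Let $c\in A$ and $y,z_0\in\rr_A$ satisfy
\begin{align*}
a\psi(y)=y,\qquad\psi(z_0+cPy)=z_0.
\end{align*}
Then $y\in\rr_A^+$. Put $\Col(y)=\int_{\Z_p^\times}\delta(u)\,\mathrm{d}y\in A$ and suppose that $c\,\Col(y)$ does not vanish at $x$. Then the element $X=z_0-cfy$ at $x_N$ is fixed by $\psi$, and there is $C>0$ such that
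\begin{align*}
|[X](p)|=Cp^{2N}\quad\text{for all large }N.
\end{align*}
\end{theo}
\begin{proof}
The first assertion holds because $a^{-1}$ is not an eigenvalue of $\psi$ on $\rr/\rr^+$. From $f=a\varphi(f)-P$ we get
\begin{align}\label{three}
X=z_0+c\,Py-c\,a\varphi(f)y,
\end{align}
which shows that $\psi X=X$. We calculate $\mm'$ on the three terms. The specializations of $y$ are bounded in $\rr^+$, so its moments on each class modulo $p$ are $O(1)$, and $\int_{p\Z_p}u^n\mathrm{d}y=O(p^{-n})$.

\emph{Step 1: the functions $G_{i,j}$.} We have $G_{0,j}^\times=0$. For $i\neq0$ and $n=k+j$, the generating series of the Bernoulli polynomials gives
\begin{align}\label{bern}
\mm_{G_{i,j}}(k)=\frac{p^{n-1}B_n(i/p)}{n}=\frac{\omega(i)^n\Phi_i(n)}{pn},\qquad
\Phi_i(n)=\la i\ra^n\sum_{l\geq0}\binom nlB_l\,(p/i)^l.
\end{align}
Here $i=\omega(i)\la i\ra$ is the Teichm\"uller decomposition. The function $\Phi_i$ is analytic on the closed unit disc and $\Phi_i(0)=1$. Hence
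\begin{align}\label{mG}
\mm'(G_{i,j})=-\frac{\omega(i)^j}{pj^2}+O(1)\qquad(i\neq0).
\end{align}

\emph{Step 2: the term $Py$.} Comparing polar parts, we find
\begin{align*}
Py\equiv\sum_{i=0}^{p-1}\sum_{j=1}^hc_{ij}G_{i,j}\bmod\rr^+,\qquad
c_{ij}=(-1)^{h-j}\binom{h-1}{j-1}\int_{u\not\equiv i\,(p)}u^{h-j}\mathrm{d}y=O(1).
\end{align*}
Both sides are bounded in $\rr$. By the maximum principle their difference is bounded in $\rr^+$, so it contributes $O(1)$. Now (\ref{mG}) gives
\begin{align}\label{mPy}
\mm'(Py)=\frac{(-1)^h}{ph}\sum_{j=1}^h\frac{(-1)^{j-1}}{j}\binom hjS_j+O(1),\qquad
S_j=\sum_{i\neq0}\omega(i)^j\int_{u\not\equiv i\,(p)}u^{h-j}\mathrm{d}y.
\end{align}

\emph{Step 3: the term $z_0$.} We have $\psi G_{i,j}=0$ for $i\neq0$, and $\psi G_{0,j}=p^{j-1}\partial^{j-1}(1/T)$. Solving $(1-\psi)z_0=c\,\psi(Py)$ in $\rr/\rr^+$ gives
\begin{align*}
z_0\equiv\frac dT+c\sum_{j=2}^h\frac{p^{j-1}c_{0j}}{1-p^{j-1}}\,\partial^{j-1}\frac1T\bmod\rr^+ .
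\end{align*}
(The term $j=1$ of $c\,\psi(Py)$ is zero, since $\psi$ preserves the residue against $\mathrm{d}t$.) Here $d$ is the residue of $z_0\,\mathrm{d}t$, so $d=O(1)$, and the remainder is again bounded in $\rr^+$. As $p^j/j^2$ is bounded, (\ref{mG}) gives $\mm'(z_0)=O(1)$. We also see that $X\in t^{-h}\rr^+$.

\emph{Step 4: the term $a\varphi(f)y$.} At $T=0$ we have $f=r_0t^{-h}+\sum_{l\geq0}f_lt^l/l!$ with $f_l=\mm_P(l)/(ap^l-1)$. By (\ref{bern}), $(l+h)f_l=O(1)$. Since $(\varphi(f)y)^\times=\varphi(f)y^\times$,
\begin{align*}
\mm_{a\varphi(f)y}(k)=\alpha r_0\frac{k!}{(k+h)!}\,\mm_y(k+h)+a\sum_{l=0}^k\binom klp^lf_l\,\mm_y(k-l).
\end{align*}
Consider the difference quotients at $k=0$ of the last sum. The term $l=0$ gives $O(1)$. For $l\geq1$ we have $\frac1k\binom kl=\frac1l\binom{k-1}{l-1}$, so the $l$-th term gives $O(|p^l/l(l+h)|)$. This is $O(p^N)$ if $p^N\nmid l+h$. Otherwise $l\geq p^N-h_0$, the integer $l+h$ is at most a constant times $l^2$, and the term is $O(1)$.

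The logarithmic derivative of $k!/(k+h)!$ at $0$ is $-\sum_{j=1}^h1/j$, and $\mm_y(h)=\Col(y)$. Moreover $|\alpha^{-1}|$ is a constant times $p^{-h}$. We obtain
\begin{align}\label{mfy}
\mm'(a\varphi(f)y)=\frac{(-1)^h(p-1)}{ph}\,\Col(y)\sum_{j=1}^h\frac1j+O(p^N).
\end{align}

\emph{Step 5: the dominant term.} We have $\sum_{j=1}^h1/j=\sum_{j=1}^h\frac{(-1)^{j-1}}{j}\binom hj$. So (\ref{three}), (\ref{mPy}) and (\ref{mfy}) give
\begin{align*}
\mm'(X)=\frac{(-1)^hc}{ph}\sum_{j=1}^h\frac{(-1)^{j-1}}{j}\binom hj\bigl(S_j-(p-1)\Col(y)\bigr)+O(p^N).
\end{align*}
The terms with $\mathrm{ord}_pj\leq N$ are $O(p^N)$. If $\mathrm{ord}_pj>N$, then $j\leq p^{2N}$ and $h-j\geq p^N$, so the integrals over $p\Z_p$ in $S_j$ are $o(1)$. On $\Z_p^\times$ the function $\la u\ra^{-j}$ tends to $1$. It follows that $S_j=-\Col(y)+o(1)$ if $p-1\nmid j$, and $S_j=(p-2)\Col(y)+o(1)$ if $p-1\mid j$. Put $\vartheta_j=1$ in the first case and $\vartheta_j=p^{-1}$ in the second. Then
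\begin{align*}
\mm'(X)=\frac{(-1)^hc\,\Col(y)}{h}\sum_{\substack{1\leq j\leq h\\\mathrm{ord}_pj>N}}\frac{(-1)^j\vartheta_j}{j}\binom hj+o(p^{2N}).
\end{align*}
For large $N$, the digits of $h$ in base $p$ are $0$ in positions $N+1,\ldots,2N-1$ and $1$ in position $2N$. If $N<\mathrm{ord}_pj<2N$, Lucas' theorem shows that $p$ divides $\binom hj$, so the $j$-th term has absolute value at most $p^{2N-1}$. For $j=p^{2N}$ the binomial coefficient is a unit, and $\vartheta_j=1$ because $p$ is odd. The sum therefore has absolute value $p^{2N}$. Since $|c\,\Col(y)/h|$ is eventually a non-zero constant, we conclude by Lemma \ref{valuep}.
\end{proof}

\section{\texorpdfstring{The $\Ll$-invariant of the standard representation}{The L-invariant of the standard representation}}\label{SecLinv}

The representation $V$ is attached to a self-dual regular algebraic cuspidal representation $\Pi$ of $\mathrm{GL}_{2g+1}$ over $F$, with central character $\chi$. It carries an invariant symmetric form $\la\,,\ra$. Its Hodge-Tate weights are $0,\pm h_{\tau,1},\ldots,\pm h_{\tau,g}$, with $h_{\tau,1}>\cdots>h_{\tau,g}>0$. The cyclotomic character has weight $1$. Let $S$ be a finite set of places containing those above $p\infty$ and those where $V$ ramifies.

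By \cite{Car}, local-global compatibility holds and $V$ is pure of weight $0$ at every finite place $v$. Hence $H^2(F_v,V)=0$, and $H^1(F_v,V)=\Hf(F_v,V)$ if $v\nmid p$. For $\pp\mid p$, purity gives $H^1_{\mathrm{g}}=\Hf$, so the dual exponential
\begin{align*}
\nu_\pp:H^1(F_\pp,V)\to H^1(F_\pp,V\otimes\mathbf{B}^+_{\mathrm{dR}})\cong\Fil^0\mathbf{D}_{\mathrm{dR}}(V_\pp)
\end{align*}
has kernel $\Hf(F_\pp,V)$. It is onto by a dimension count. By {\bfseries C1} and Poitou-Tate duality, $H^2(G_{F,S},V)=0$ and
\begin{align}\label{PT}
(\nu_\pp)_\pp:H^1(G_{F,S},V)\stackrel{\cong}{\longrightarrow}\bigoplus_{\pp\mid p}\Fil^0\mathbf{D}_{\mathrm{dR}}(V_\pp).
\end{align}
Complex conjugations have trace $\pm1$ on $V$ \cite{Tay}. With our choice of the sign of $\chi$ they fix a space of dimension $g$. The Euler characteristic formula then gives, without using {\bfseries C1},
\begin{align}\label{Euler}
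\dim\Hf(F,V)=\dim\Hf(F,V(1)).
\end{align}

Suppose that $D_\pp$ is regular, that is, complementary to $\Fil^0$. Let $\DD_\pp\subset\Drig(V_\pp)$ be the corresponding saturated submodule. The next step of Benois' filtration is $D_\pp^\perp$, which is spanned by $D_\pp$ and a vector $e_0$ with $\varphi e_0=e_0$ and $\la e_0,e_0\ra=1$. This vector identifies $\DD_\pp^\perp/\DD_\pp$ with the trivial module $\rr_{F_\pp}$.

The module $\Drig(V_\pp)/\DD_\pp^\perp$ has negative weights, and $H^0=H^1_{\mathrm{g}}=0$ for it. Hence $H^1(\DD_\pp^\perp)$ is the subspace of $H^1(F_\pp,V)$ defined by $\nu_\pp(z)\perp D_\pp$. On this subspace we have a map
\begin{align*}
\ell_\pp:H^1(\DD_\pp^\perp)\to H^1(\rr_{F_\pp})=\Hom(F_\pp^\times,E).
\end{align*}
The derivative of $\ell_\pp(z)$ on the units is the $e_0$-component of $\nu_\pp(z)$. By regularity, $\ell_\pp(z)$ is unramified if and only if $\nu_\pp(z)=0$. At a spherical prime, $\ell_\pp$ extends to all of $H^1(F_\pp,V)$: it sends $z$ to the class of $\la z,e_0\ra$ in $H^1(\rr_{F_\pp}[1/t])=H^1(\rr_{F_\pp})$.

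\begin{defin}\label{defL}
Let $I$ be a set of primes above $p$ at which $D$ is regular. Let $H^1_I(D,V)$ be the space of $z\in H^1(G_{F,S},V)$ such that $\nu_\pp(z)=0$ for $\pp\notin I$, and such that for $\pp\in I$ we have $\nu_\pp(z)\perp D_\pp$ and
\begin{align*}
\ell_\pp(z)=\bigl(\ioc(z)_\pp\log_p-\,\iof(z)_\pp\,\mathrm{ord}_p\bigr)\circ\mathrm{N}_{F_\pp/\Q_p}
\end{align*}
for some scalars $\ioc(z)_\pp$, $\iof(z)_\pp$. By (\ref{PT}), the map $\ioc:H^1_I(D,V)\to E^I$ is bijective. We put $\Ll_I(V,D)=\det(\iof\circ\ioc^{-1})$, and $\Ll_\emptyset=1$.
\end{defin}

The sign is the one which gives $\log_pq/\mathrm{ord}_pq$ for a Tate curve. When $I$ consists of all primes above $p$, this is the invariant $\Ll(V,D)$ of \cite{Ben} and \cite[\S3.1]{Ros}. The other $\Ll_I$ are the principal minors of the same matrix, and $\Ll(V,D)^{\Sph}$ is $\Ll_I$ for $I=S^{\Sph}$. The number $\Ll_I$ depends only on the $D_\pp$ with $\pp\in I$. Smaller sets $I$ give the spherical factor when, as allowed in \cite{Ros}, some $D_\pp$ are replaced by regular submodules containing $e_0$. Our proofs apply to these minors as well.

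\section{Non-vanishing of the spherical factor}\label{SecNV}

We keep the hypotheses of Theorem \ref{teoNV}. For each $\pp\in S^{\Sph}$ we choose a Frobenius eigenvalue $\alpha_\pp\neq1$. By purity and {\bfseries R}, no ratio of two different eigenvalues at $\pp$ lies in $p^\Z$. We put $m_\pp=h_{\pp,2}$, or $m_\pp=0$ if $g=1$.

\subsection{A family in which only the top weight moves}

\begin{prop}\label{family}
After enlarging $S$, there are a disc with algebra $A$, coordinate $s$ and centre $x$, an orthogonal representation $V_A$ of $G_{F,S}$ over $A$ with fibre $V$ at $x$, and points $x_N\to x$ of bounded degree with $|s(x_N)|\geq p^{-CN}$ for some $C$, with the following properties.
\begin{itemize}
\item[i)] The fibre $V_N$ at $x_N$ comes from a Siegel-Hilbert eigenform with the same sets $S^{\Sph}$, $S^{\Stb}$, and satisfies {\bfseries R}. Its weights are those of $V$, except that $h_{\pp,1}$ becomes $h_{\pp,1}+k_N$ for $\pp\in S^{\Sph}$.
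\item[ii)] At $\pp\in S^{\Stb}$, the family $V_A$ is semistable with constant weights.
\item[iii)] At $\pp\in S^{\Sph}$, the module $M=\Drig(V_{A,\pp})$ has a saturated isotropic submodule $\rr_A(\delta)=\rr_Ae_\delta$. The character $\delta$ has weight $h_{\pp,1}$ and $\alpha=\alpha_\pp$ at $x$, and weight $h_{\pp,1}+k_N$ at $x_N$.
\item[iv)] Put $M'=e_\delta^\perp/\rr_Ae_\delta$. There are $2g-1$ functions $\beta\in A^\times$, one of them equal to $1$, and $\G$-invariant vectors $v_\beta\in t^{-m_\pp}M'$ with $\varphi v_\beta=\beta v_\beta$, which give a basis of $\Dcris(M')$ at every point.
\end{itemize}
\end{prop}
\begin{proof}
Let $K/F$ be a CM quadratic extension, split above $p$. The base change $\Pi_K$ is cuspidal, as $2g+1$ is odd. It descends to the definite unitary group in $2g+1$ variables \cite{CZ}. We use the eigenvariety of this group for the parabolic subgroup of type $(1,2g-1,1)$ at the spherical primes \cite{Loe}, including the spherical Hecke algebra of the Levi subgroup among the operators as in \cite{BD}. At the Steinberg primes we fix the weight and the Iwahori level.

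The eigenvalues $\alpha_\pp$ and $\alpha_\pp^{-1}$, placed in the outer blocks, define a point $x$. Each component through $x$ is locally finite and surjective over the weight space. Restrict to the line on which the outer weights are $\pm(h_{\pp,1}+k)$, and normalize a branch through $x$. This gives the disc, on which $k$ is a power of $s$ times a unit. Let $x_N$ be a point above $k=k_N$. The slopes are constant near $x$ and $k_N\to\infty$, so for large $N$ the point $x_N$ has small slope and is classical \cite{Loe}. At the spherical primes its Frobenius eigenvalues are distinct with no ratio equal to $p$, so it is unramified there.

The restriction of $V$ to $K(\mu_{p^\infty})$ is irreducible. Indeed, otherwise $V\cong V\otimes\eta$ for a non-trivial character $\eta$ of $\mathrm{Gal}(K(\mu_{p^\infty})/F)$ of order dividing $2g+1$. Such a character is ramified at the spherical primes, where $V$ is crystalline, which is absurd. In particular the pseudo-character over $A$ is the trace of a conjugate self-dual representation $\rho_A$ of $G_K$ with irreducible fibres. Property ii) for $\rho_A$ follows from \cite{BeCo}, and the monodromy keeps maximal rank near $x$.

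Let $\pp$ be spherical, and let $\delta$ be given by the weight and the Hecke eigenvalue of the first block. The fibre of $M(\delta^{-1})$ has non-zero $H^0$ at every $x_N$. Cohomology is computed by a perfect complex over the principal ideal domain $A$, so there is a map $\rr_A(\delta)\to M$ which is non-zero at $x$. It is saturated at $x$ by genericity, hence near $x$. The same argument for the dual gives a rank one quotient. Applying it to the middle subquotient $M'$, and to the roots $\beta$ of the Hecke polynomial of the middle block, gives vectors $v_\beta$ which are non-zero at $x$, hence near $x$. So $M'$ is crystalline.

It remains to see that $\rho_A$ is self-dual. Fix at each spherical prime a self-dual refinement beginning with $\alpha_\pp$. Consider the conjugate self-dual deformations of $V|_{G_K}$ which are semistable at $S^{\Stb}$ and trianguline for these refinements. The refinements are non-critical, so a tangent vector with constant Sen weights is crystalline at $S^{\Sph}$ \cite[\S\S2.3--2.5]{BC}. By purity it lies in $\Hf(F,\mathrm{ad}\,V|_{G_K})$. Thorne \cite{Tho} proves that this group vanishes for every polarized regular algebraic cuspidal representation whose Galois representation is irreducible over $K(\mu_{p^\infty})$. Such a deformation is therefore determined by its weights. This applies to $\rho_A$ and $\rho_A^\vee$ modulo each power of $s$, and gives $\rho_A\cong\rho_A^\vee\cong\rho_A^c$.

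Thus $\rho_A$ extends uniquely to a deformation $V_A$ of $V$, which is orthogonal. The line $\rr_Ae_\delta$ is isotropic because $H^0(\rr_A(\delta^{-2}))=0$. The set of the $\beta$ is stable under inversion, so it contains $1$. Finally, by cyclic descent $V_N$ comes from a self-dual cuspidal representation of $\mathrm{GL}_{2g+1}$ over $F$ with central character $\chi$. Its twist by $\chi$ is the transfer of a holomorphic form on $\mathrm{Sp}_{2g}$ by \cite{Art}.
\end{proof}

\subsection{The Hodge filtration and the local cohomology along the family}

Fix $\pp\in S^{\Sph}$ and drop it from the notation. Put $C=\bigoplus_\beta Av_\beta$, and normalize $e_0=v_1$ by $\la e_0,e_0\ra=1$. The weights of $M'$ are constant, so the Hodge filtration of $C$ is by direct summands.

Consider one of the points $x$, $x_N$, of weight $h$. There $\Dcris(M)=Ee\oplus C\oplus Ee^*$, where $e=t^{-h}e_\delta$ and $e^*$ have eigenvalues $\alpha$ and $\alpha^{-1}$, and $\la e,e^*\ra=1$. We identify $v_\beta$ with the eigenvector lifting it. As $\rr e_\delta$ is saturated, $e$ is not orthogonal to the isotropic line $\Fil^h$. This line is therefore spanned by a vector
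\begin{align*}
w=e^*+\xi-\tfrac12\la\xi,\xi\ra e,\qquad\xi\in C.
\end{align*}
For $v\in C$ put $\tilde v=v-\la\xi,v\ra e\in w^\perp$. Then
\begin{align}\label{filt}
\Fil^i\Dcris(M)=Ew\oplus\{\tilde v:v\in\Fil^iC\}\qquad(-h<i\leq h).
\end{align}

The finite $A$-module $M/(\psi-1)$ has coinvariants $H^2(M)=0$, so $\gamma-1$ is bijective on it. Hence $H^1(M)=M^{\psi=1}/(\gamma-1)$. For $z\in M^{\psi=1}$, the element $y=\la z,e_\delta\ra$ satisfies $a\psi(y)=y$, and we put $\Col(z)=\Col(y)$. This is the composite of the surjection $H^1(M)\to H^1(\rr_A(\delta^{-1}))$ with an isomorphism onto $A$. Its kernel is $H^1(e_\delta^\perp)$.

\begin{prop}\label{coords}
There are $c_\beta\in A$ and $A$-linear maps $\nu':H^1(M)\to\Fil^0C$ and $\lambda:H^1(M)\to A$ such that the following hold at $x$ and at the $x_N$.
\begin{itemize}
\item[i)] We have $\xi=(-1)^h(h-1)!\,\alpha^{-1}\,\Xi(\alpha^{-1})$, where $\Xi(\eps)$ is defined by
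\begin{align*}
\la\Xi(\eps),v_\beta\ra=c_\beta\,\beta\,\frac{1-\eps\beta/p}{1-\eps\beta}.
\end{align*}
\item[ii)] After multiplying $\nu$ by a fixed non-zero constant,
\begin{align*}
\nu(z)=\la\nu(z),e\ra w+\widetilde{\nu'(z)},\qquad
\la\nu(z),e\ra=\frac{p-\alpha}{(p-1)(1-\alpha^{-1})\,h!}\,\Col(z).
\end{align*}
\item[iii)] We have $\ell(z)(p)=\Lambda\,\Col(z)+\lambda(z)$, with a scalar $\Lambda$ depending on the point. At $x_N$, for large $N$, $|\Lambda|$ is a non-zero constant times $p^{2N}$.
\end{itemize}
\end{prop}
\begin{proof}
i) Apply Lemma \ref{cocycle} to the unramified twist of $\delta$ which takes the value $a/\beta$ at $p$. It gives $c_\beta\in A$ and a lift $\hat v\in t^{-m}e_\delta^\perp$ of $v_\beta$ with
\begin{align*}
\varphi\hat v=\beta(\hat v+c_\beta Pe_\delta),\qquad\gamma\hat v=\hat v+c_\beta Qe_\delta.
\end{align*}
At our point, the eigenvector is $v_\beta=\hat v-c_\beta fe_\delta$. Let $\iota_n$ be the localization map to $\Ddif$ at $\zeta_{p^n}-1$, for a fixed large $n$. Applying it gives $v_\beta+c_\beta r_n(\beta/\alpha)^ne\in\Fil^{-m}\subset w^\perp$. So $\la\xi,v_\beta\ra=-c_\beta r_n(\beta/\alpha)^n$. It remains to insert the value of $r_n$, with $\alpha/\beta$ in place of $\alpha$.

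ii) For $z\in M^{\psi=1}$, the image of its class in $H^1(\G,\Ddif)$ is $\gamma\mapsto\iota_n(z)$. So, up to a fixed constant, $\la\nu(z),v\ra$ is the normalized trace of the constant term of $\la\iota_n(z),v\ra$. The decomposition of $\nu(z)$ follows from (\ref{filt}), with $\la\nu'(z),v\ra=\la\nu(z),\tilde v\ra$.

The vector $\tilde v$ is the unique lift of $v$ to $t^{-m}\Ddif(e_\delta^\perp)$ killed by $\nabla$, and only its class modulo $t\,\Ddif$ matters. To find this class one inverts $\nabla$ on the graded pieces spanned by $t^ie_\delta$, $-m\leq i\leq0$. There it acts by the weight of $\delta$ plus $i$, which is a unit in $A$. Hence $\nu'$ is defined over $A$.

Next, $\la\nu(z),e\ra$ is $\alpha^n/h!$ times the normalized trace of $\int\zeta_{p^n}^uu^h\,\mathrm{d}y$. Put $Y=\int_{\Z_p}u^h\mathrm{d}y$. From $a\psi(y)=y$ we get $\int_{p^j\Z_p}u^h\mathrm{d}y=\alpha^{-j}Y$. The normalized trace is thus
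\begin{align*}
\alpha^{-n}Y-\frac{(\alpha^{1-n}-\alpha^{-n})Y}{p-1}=\alpha^{-n}\,\frac{p-\alpha}{p-1}\,Y,
\end{align*}
while $\Col(z)=(1-\alpha^{-1})Y$.

iii) On $\ker\Col$ the map $\ell$ factors through $H^1(M')$ and the pairing with $v_1$, so it is $A$-linear. Fix $z^\circ\in M^{\psi=1}$ with $\Col(z^\circ)=1$. Put $\lambda(z)=\ell(z-\Col(z)z^\circ)(p)$ and $\Lambda=\ell(z^\circ)(p)$.

Take $\beta=1$ in the proof of i). We replace $z^\circ$ by $\binom{\nabla+m}{m}z^\circ$, which has the same class; then $z_0=\la z^\circ,\hat v\ra$ lies in $\rr_A$. With $y=\la z^\circ,e_\delta\ra$, the equation $\psi z^\circ=z^\circ$ gives $\psi(z_0+c_1Py)=z_0$, and $\la z^\circ,e_0\ra=z_0-c_1fy$. Genericity at $x$ gives $\la w,e_0\ra\neq0$, so $c_1(x)\neq0$ by i). We conclude by Theorem \ref{estimate}.
\end{proof}

The factorials and the powers of $\alpha$ in i) and ii) cancel, so that at $x_N$
\begin{align}\label{cancel}
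\la\nu(z),e\ra\,\xi=O(|\Col(z)|).
\end{align}

\begin{lemma}\label{stillgeneric}
For large $N$ the representation $V_{N,\pp}$ is generic.
\end{lemma}
\begin{proof}
Rescaling $e$ and $e^*$, we may replace $\xi$ by $\Xi(\eps)$ in (\ref{filt}), with $\eps=\alpha^{-1}$. Genericity is the non-vanishing of finitely many determinants. After clearing the denominators $1-\eps\beta$, each is a polynomial $\sum_jq_j\eps^j$ with $q_j\in A$. It is not the zero polynomial, since $V_\pp$ is generic. Let $q_j$ be its first non-zero coefficient. Then $|q_j(x_N)|\geq p^{-C'N}$ for some $C'$, whereas $\eps=O(p^{-k_N})$ at $x_N$. So the term $q_j\eps^j$ dominates.
\end{proof}

A stabilization at $\pp$ has the form $Ee\oplus D'$ or $Ee^*\oplus D'$, where $D'\subset C$ is isotropic and spanned by $g-1$ of the $v_\beta$. We use this to identify the stabilizations at $x$ and at $x_N$. In the first case, $\nu(z)\perp D$ means that $\Col(z)=0$ and $\nu'(z)\perp D'$. These conditions are defined over $A$. In the second case we have an estimate.

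\begin{lemma}\label{opposite}
If $z$ is a local class at $x_N$ with $\nu(z)\perp Ee^*\oplus D'$, then $\nu'(z)=O(|\Col(z)|)$.
\end{lemma}
\begin{proof}
Genericity at $x$ gives $C=D'\oplus\Fil^0C$ over $A$. Let $v^\circ\in\Fil^0C$ be congruent to $e_0$ modulo $D'$. It spans $\Fil^0C\cap D'^\perp$, and $\la v^\circ,v^\circ\ra=1$. Write $\xi=\xi_1+\xi_2$ with $\xi_1\in D'$ and $\xi_2\in\Fil^0C$, and put $\eta=\la\xi,v^\circ\ra$. The radical of $\Fil^0C$ is $\Fil^1C$, so $\la\xi_2,\xi_2\ra=\eta^2$.

By (\ref{filt}), the vectors of $\Fil^0$ orthogonal to $D'$ are the $bw+\tilde v$ with $v=-b\xi_2+b'v^\circ$. The pairing of such a vector with $e^*$ is
\begin{align*}
-\tfrac12b\la\xi,\xi\ra-\la\xi,v\ra=\eta\,(\tfrac12b\eta-b').
\end{align*}
By Lemma \ref{stillgeneric} the submodule $Ee^*\oplus D'$ is regular, so its orthogonal meets $\Fil^0$ in a line. Hence $\eta\neq0$, and $\nu'(z)=-b\xi_2+\frac12\la b\xi,v^\circ\ra v^\circ$ with $b=\la\nu(z),e\ra$. Now use (\ref{cancel}).
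\end{proof}

\subsection{Proof of the non-vanishing theorem}

As $H^0$ and $H^2$ vanish at $x$, the module $H^1(G_{F,S},V_A)$ is free and commutes with base change. Consider on it the $A$-linear maps $(\Col_\pp,\nu'_\pp)$ for $\pp\in S^{\Sph}$ and $\nu_\pp$ for $\pp\in S^{\Stb}$. By (\ref{PT}) and Proposition \ref{coords} ii), their sum is an isomorphism at $x$, hence near $x$. We use these coordinates to define a norm $\|z\|$ on the fibres.

At $x$ and at $x_N$, the condition $\nu_\pp(z)=0$ says that the coordinates at $\pp$ vanish. So $\Hf(F,V_N)=0$, and $V_N$ satisfies {\bfseries C1} by (\ref{Euler}). With Lemma \ref{stillgeneric}, this shows that $V_N$ satisfies all the hypotheses of Theorem \ref{teoNV} for large $N$.

\begin{prop}\label{step}
Let $D$ be a $p$-stabilization, let $I\subset S^{\Sph}$, and let $J$ be the set of $\pp\in I$ with $e\in D_\pp$. If $\Ll_J(V,D)\neq0$, then $\Ll_I(V_N,D)\neq0$ for large $N$. If $J=\emptyset$, then $|\Ll_I(V_N,D)|\geq Cp^{2N\#I}$ for some $C>0$.
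\end{prop}
\begin{proof}
Suppose that $\Ll_I(V_N,D)=0$ for infinitely many $N$. Choose $z_N\in H^1_I(D,V_N)$ with $\|z_N\|=1$ and $\iof(z_N)=0$. The $x_N$ are defined over one finite extension of $E$, so a subsequence converges to a non-zero class $z\in H^1(G_{F,S},V)$.

For $\pp\notin I$ we get $\nu_\pp(z)=0$. For $\pp\in J$ the conditions on $z_N$ are $\Col_\pp=0$, $\nu'_\pp\perp D'_\pp$ and $\lambda_\pp=0$, and these pass to the limit. For $\pp\in I\setminus J$, Proposition \ref{coords} iii) gives $\Col_\pp(z_N)=O(p^{-2N})$. Lemma \ref{opposite} then gives $\nu'_\pp(z_N)\to0$, so $\nu_\pp(z)=0$. Thus $z\in H^1_J(D,V)$ and $\iof(z)=0$, which contradicts $\Ll_J(V,D)\neq0$.

Now let $J=\emptyset$ and $z\in H^1_I(D,V_N)$. Lemma \ref{opposite} shows that $\|z\|$ is at most a constant times $\max_{\pp\in I}|\Col_\pp(z)|$. By Proposition \ref{coords} iii), $\|\iof(z)\|$ is therefore at least a constant times $p^{2N}\|z\|$. On the other hand, $\ioc(z)_\pp$ is a fixed multiple of $\la\nu_\pp(z),e_0\ra$, which is $O(\|z\|)$ by (\ref{cancel}). So the entries of $\ioc\circ\iof^{-1}$ are $O(p^{-2N})$.
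\end{proof}

\begin{proof}[Proof of Theorem \ref{teoNV}]
There are only finitely many pairs $(I,D)$. By Proposition \ref{step}, we can choose $V_1=V_N$ congruent to $V$ modulo $p^m$ such that $\Ll_I(V_1,D)\neq0$ whenever $e^*\in D_\pp$ for all $\pp\in I$.

Repeat the construction starting from $V_1$, now taking for $\alpha_\pp$ the eigenvalue of $e^*$. For any $(I,D)$, the new set $J$ consists of the $\pp\in I$ with $e^*\in D_\pp$, so $\Ll_J(V_1,D)\neq0$. Proposition \ref{step} gives $V'$, congruent to $V_1$ modulo $p^m$, with $\Ll_I(V',D)\neq0$ for all $I\subset S^{\Sph}$ and all $D$. The same field $K$ and the same set $S$ serve in both steps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Take a Hilbert eigenform $\mathbf{f}$ of parallel weight $k$ and level prime to $p$, with a slope strictly between $0$ and $(k-1)/2$ at each $\pp$. One is obtained by deforming to large weight a form with CM by a field in which every $\pp\mid p$ is inert. The slopes show that $\mathbf{f}$ has no CM. Let $K/F$ be a CM quadratic extension split above $p$, with character $\chi_K$, and put
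\begin{align*}
V=\mathrm{Sym}^{2g}\rho_{\mathbf{f}}\otimes(\det\rho_{\mathbf{f}})^{-g}\otimes\chi_K^{g+1}.
\end{align*}
By \cite{NT} and \cite{Art} it comes from a Siegel-Hilbert form, and it satisfies {\bfseries R}. It is a direct summand of the adjoint representation, over $F$, of the polarized representation $\mathrm{Sym}^g\rho_{\mathbf{f}}|_{G_K}$. So {\bfseries C1} holds by \cite{Tho} and (\ref{Euler}).

By weak admissibility, $\Dcris(\rho_{\mathbf{f},\pp})$ has an eigenbasis $X,Y$ in which the Hodge line is spanned by $X-Y$. A non-zero homogeneous polynomial with at most $j$ monomials is not divisible by $(X-Y)^j$. Hence $V_\pp$ is generic, and Theorem \ref{teoNV} applies. The forms obtained have $h_{\pp,1}$ arbitrarily large and the other weights fixed, so for $g\geq2$ they are not symmetric powers.
\end{proof}

\section{The spherical factor as a Jacobian}\label{SecJac}

We prove Theorem \ref{teoJac}. Now $p$ and the fields $F_\pp$ are arbitrary, and $n=g+1$.

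\subsection{The eigenvariety of the orthogonal group}

The condition for the existence of $H$ comes from the product formula for Hasse invariants. If $\chi\neq1$, the invariant can be adjusted at an inert place, where the group is always quasi-split. If $\chi=1$, the condition is $4\mid n[F:\Q]$. The group $H$ is split above $p$.

The parameter $\Pi\boxplus1$ is discrete at the real places, and its global component group is trivial. By \cite{Tai1} it comes from an automorphic representation $\sigma$ of $H$. The component $\sigma_\pp$ is either an irreducible unramified principal series or the Steinberg representation. In both cases its normalized Jacquet module contains the unramified character with parameters $(\alpha_{\pp,1},\ldots,\alpha_{\pp,g},1)$, where the $\alpha_{\pp,i}$ are the Frobenius eigenvalues on $D_\pp$, suitably ordered. This defines the point $x$.

We use the following standard properties of the eigenvariety \cite{Loe,Tai2}. Its components are locally finite and surjective over the weight space. The weight and the normalized Hecke operators at $\pp$ define characters $\delta_{\pp,1},\ldots,\delta_{\pp,n}$ of $F_\pp^\times$. At a classical point, $\delta_{\pp,i}$ is the product of the $i$-th unramified character above and of $\prod_\tau\tau^{h_{\tau,i}}$. There is a self-dual pseudo-character $\Theta$ of $G_{F,S}$ of dimension $2n$, with $\Theta_x=\mathrm{Tr}\,V+1$. The classical points of very regular weight accumulate at $x$. Their Galois representations are crystalline with distinct eigenvalues, and have a unique triangulation with parameters
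\begin{align}\label{param}
\delta_{\pp,1},\ldots,\delta_{\pp,n},\delta_{\pp,n}^{-1},\ldots,\delta_{\pp,1}^{-1}.
\end{align}

The character $\delta_{\pp,n}$ is trivial at $x$. We let $\kappa_\tau$ be its weights and put $\theta_\pp=\delta_{\pp,n}(p)$.

Fix an analytic branch at $x$. An \emph{arc} is a map to this branch from a disc with coordinate $s$, sending $0$ to $x$. The derivative $\partial\log_p\theta_\pp/\partial\kappa_\qq$ means the limit of $\log_p\theta_\pp/\kappa_\qq$ along an arc which covers the line described in the introduction. Such arcs exist, and the proof will show that the limit exists and does not depend on the arc.

\begin{lemma}\label{model}
After replacing a neighbourhood of $x$ in the branch by a finite, normal, connected cover $Z$ with one point above $x$, there is a continuous representation $\rho:G_{F,S}\to\mathrm{O}_{2n}(\oo(Z))$ with trace $\Theta$, whose fibre at $x$ is $V\oplus1$ in block diagonal form. There is also $a\in E[G_{F,S}]$ such that $\rho(a)$ is diagonal, with distinct entries at $x$.
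\end{lemma}
\begin{proof}
Choose $a$ acting on an orthonormal basis adapted to $V\oplus1$ by $\mathrm{diag}(1,\ldots,2n)$. By averaging, we may suppose that $a$ is fixed by the anti-involution induced by inversion. Near $x$ its characteristic polynomial splits with distinct roots. Let $\eps_i$ be the corresponding projectors, which are polynomials in $a$.

Let $\rho$ be the semisimple representation with trace $\Theta$ over an algebraic closure of the field of fractions. It has a non-degenerate invariant bilinear form, for which $\rho(a)$ is self-adjoint. The eigenlines of $\rho(a)$ are thus mutually orthogonal, and we choose an orthonormal basis in them. For all $\gamma,\gamma'\in G_{F,S}$,
\begin{align*}
\rho_{ij}(\gamma)\rho_{ij}(\gamma')=\Theta(\eps_i\gamma\eps_j\gamma'^{-1}).
\end{align*}
So the entries are integral, generate a finite extension, and are continuous in $\gamma$. The same identity shows that the off-diagonal blocks vanish at $x$.
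\end{proof}

Let $e$ be the last basis vector.

\begin{lemma}\label{arcs}
After a finite reparametrization, every arc lifts to $Z$ and has the following property. For each $r$, the module $\Drig(\rho_\pp\bmod s^{r+1})[1/t]$ has a filtration $(\Fil_i)$ with parameters (\ref{param}) and with $\Fil_i^\perp=\Fil_{2n-i}$. Modulo $s$, the step $\Fil_g$ is $\DD_\pp[1/t]$, and $\Fil_n/\Fil_g$ is spanned by $e+\epsilon_\pp e_0$. Here $\epsilon_\pp$ is a square root of $-1$ which does not depend on the arc.
\end{lemma}
\begin{proof}
By \cite[Corollary 6.3.10]{KPX}, on a proper birational modification $Z'$ of $Z$ the triangulations at the very regular points extend to a filtration, which is a triangulation once $t$ is inverted. Arcs lift to $Z'$ by properness. The filtration is self-dual at a dense set of points, by uniqueness, hence everywhere.

There is no non-zero morphism between $\rr_{F_\pp}(\delta)[1/t]$ and $\rr_{F_\pp}(\delta')[1/t]$ unless $\delta/\delta'$ is algebraic \cite[Proposition 6.2.8]{KPX}. By {\bfseries R}, this identifies $\Fil_g$ above $x$. Then $\Fil_n/\Fil_g$ is one of the two isotropic lines spanned by $e\pm\sqrt{-1}\,e_0$.

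The two choices put $\bigwedge^n\Fil_n$ in different eigenspaces of the Hodge star on $\bigwedge^n\rho$. These eigenspaces are stable under $G_{F_\pp}$, because $\det\rho=\chi$. Lying in a given one is a Zariski closed condition, and $Z'$ is irreducible. So the choice is the same at all points of $Z'$.
\end{proof}

\subsection{\texorpdfstring{Calculation of the $\Ll$-invariant}{Calculation of the L-invariant}}

\begin{prop}\label{leading}
Take an arc as in Lemma \ref{arcs}. Suppose that for some $r\geq1$ we have
\begin{align*}
\rho(\gamma)e\equiv e+s^rb(\gamma)\bmod s^{r+1},\qquad b(\gamma)\in V.
\end{align*}
Then $b$ is a cocycle, and $\delta_{\pp,n}\equiv1+s^r\lambda_\pp\bmod s^{r+1}$ for some $\lambda_\pp\in\Hom(F_\pp^\times,E)$. Moreover $\nu_\pp(b)\perp D_\pp$ and $\ell_\pp(b)=\epsilon_\pp\lambda_\pp$.
\end{prop}
\begin{proof}
The vector $e$ is invariant modulo $s^r$, and $b$ is the cocycle which obstructs lifting it to an invariant vector modulo $s^{r+1}$. Pairing with $e$ gives a morphism from $\Fil_g/s^r$ to a successive extension of trivial modules. It is zero because no $\alpha_{\pp,i}$ equals $1$. So $e\in\Fil_{g+2}/s^r$.

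The plane $\Fil_{g+2}/\Fil_g$ is the sum of two isotropic lines, with parameters $\delta_{\pp,n}$ and $\delta_{\pp,n}^{-1}$. Write $e_++e_-$ for the image of $e$. As $2\la e_+,e_-\ra=1$, the vectors $e_\pm$ are invariant bases of these lines modulo $s^r$. The map $H^1(\rr_{F_\pp})\to H^1(\rr_{F_\pp}[1/t])$ is injective, so induction on the exponent gives $\delta_{\pp,n}\equiv1\bmod s^r$.

The obstruction to lifting $e$ inside $\Fil_{g+2}$ is a class in $H^1((\DD_\pp^\perp\oplus\rr_{F_\pp}e)[1/t])$. It maps to $b$, so $\nu_\pp(b)\perp D_\pp$. Its image in the cohomology of the plane is $\lambda_\pp(e_+-e_-)=\epsilon_\pp\lambda_\pp e_0$. Finally, $H^1(\DD_\pp^\perp[1/t])$ injects into $H^1(\Drig(V_\pp)[1/t])$, because the quotient module has no invariants. Hence $\ell_\pp(b)=\epsilon_\pp\lambda_\pp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoJac}]
Fix $\qq$ and an arc covering the line of $\kappa_\qq$. Let $r$ be the order of vanishing along the arc of the off-diagonal block of $\rho$. By orthogonality the last diagonal entry is $1$ modulo $s^{2r}$, so Proposition \ref{leading} applies. It shows first that $r$ is finite, as $\delta_{\qq,n}$ is not constant. Let $b_\qq$ be the resulting non-zero cocycle.

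Its class is non-zero. Indeed, suppose that $b_\qq(\gamma)=(\gamma-1)v$. Extending linearly to the element $a$ of Lemma \ref{model}, which has no off-diagonal block, we find that $v$ is killed by $V(a)-1(a)$. This operator is invertible, so $v=0$.

By (\ref{PT}), some $\nu_\pp(b_\qq)$ is non-zero, so some $\lambda_\pp$ is ramified. Hence $\kappa_\qq$ vanishes to order exactly $r$. Rescale $s$ so that $\kappa_\qq\equiv s^r\bmod s^{r+1}$. Then $\log_p\theta_\pp/\kappa_\qq$ tends to $\lambda_\pp(p)$. On the units, $\lambda_\pp$ equals $\log_p\circ\,\mathrm{N}_{F_\pp/\Q_p}$ if $\pp=\qq$, and is zero otherwise. So $b_\qq$ lies in the space of Definition \ref{defL}, the vector $\ioc(b_\qq)$ is $\epsilon_\qq$ times the $\qq$-th basis vector, and
\begin{align*}
\iof(b_\qq)_\pp=-\frac{\epsilon_\pp}{[F_\pp:\Q_p]}\frac{\partial\log_p\theta_\pp}{\partial\kappa_\qq}.
\end{align*}
The matrix in the theorem is therefore conjugate to $\iof\circ\ioc^{-1}$ by $\mathrm{diag}(\epsilon_\pp)$. In particular it does not depend on the arcs, and its principal minors are the $\Ll_I(V,D)$.
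\end{proof}

\begin{thebibliography}{AGIKMS}
\small
\bibitem[Art]{Art} J.~Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.
\bibitem[AGIKMS]{AGIKMS} H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez, S.~W.~Shin, Local intertwining relations and co-tempered $A$-packets of classical groups, arXiv:2410.13504.
\bibitem[BDGP]{BDGP} K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain, G.~Philibert, Une preuve de la conjecture de Mahler-Manin, \emph{Invent. Math.} 124 (1996).
\bibitem[BC]{BC} J.~Bella\"iche, G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem[Ben]{Ben} D.~Benois, A generalization of Greenberg's $\Ll$-invariant, \emph{Amer. J. Math.} 133 (2011).
\bibitem[Ber]{Ber} J.~Bergdall, Upper bounds for constant slope $p$-adic families of modular forms, \emph{Selecta Math.} 25 (2019).
\bibitem[BeCo]{BeCo} L.~Berger, P.~Colmez, Familles de repr\'esentations de de Rham et monodromie $p$-adique, \emph{Ast\'erisque} 319 (2008).
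\bibitem[BD]{BD} C.~Breuil, Y.~Ding, Bernstein eigenvarieties, arXiv:2109.06696.
\bibitem[Car]{Car} A.~Caraiani, Local-global compatibility and the action of monodromy on nearby cycles, \emph{Duke Math. J.} 161 (2012); Monodromy and local-global compatibility for $l=p$, \emph{Algebra Number Theory} 8 (2014).
\bibitem[CZ]{CZ} R.~Chen, J.~Zou, Arthur's multiplicity formula for even orthogonal and unitary groups, \emph{J. Eur. Math. Soc.} 27 (2025).
\bibitem[Che]{Che} G.~Chenevier, On the infinite fern of Galois representations of unitary type, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011).
\bibitem[Col1]{Col} P.~Colmez, Repr\'esentations triangulines de dimension 2, \emph{Ast\'erisque} 319 (2008).
\bibitem[Col2]{Col2} P.~Colmez, La s\'erie principale unitaire de $\mathrm{GL}_2(\Q_p)$, \emph{Ast\'erisque} 330 (2010).
\bibitem[GM]{GM} F.~Gouv\^ea, B.~Mazur, On the density of modular representations, in \emph{Computational perspectives on number theory}, AMS, 1998.
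\bibitem[Gre]{Gre} R.~Greenberg, Trivial zeros of $p$-adic $L$-functions, \emph{Contemp. Math.} 165 (1994).
\bibitem[HD]{HD} C.~Halleck-Dub\'e, The weighted fundamental lemma for non-split groups, arXiv:2611.26750.
\bibitem[Har]{Har} R.~Harron, The exceptional zero conjecture for symmetric powers of CM modular forms: the ordinary case, arXiv:1109.4698.
\bibitem[HJ]{HJ} R.~Harron, A.~Jorza, On symmetric power $\Ll$-invariants of Iwahori level Hilbert modular forms, \emph{Amer. J. Math.} 139 (2017).
\bibitem[Hid]{Hid} H.~Hida, Greenberg's $\Ll$-invariants of adjoint square Galois representations, \emph{Int. Math. Res. Not.} (2004).
\bibitem[KPX]{KPX} K.~Kedlaya, J.~Pottharst, L.~Xiao, Cohomology of arithmetic families of $(\varphi,\G)$-modules, \emph{J. Amer. Math. Soc.} 27 (2014).
\bibitem[LR]{LR} Z.~Liu, G.~Rosso, Non-cuspidal Hida theory for Siegel modular forms and trivial zeros of $p$-adic $L$-functions, \emph{Math. Ann.} 378 (2020).
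\bibitem[Loe]{Loe} D.~Loeffler, Overconvergent algebraic automorphic forms, \emph{Proc. Lond. Math. Soc.} 102 (2011).
\bibitem[NT]{NT} J.~Newton, J.~Thorne, Symmetric power functoriality for Hilbert modular forms, arXiv:2212.03595.
\bibitem[Ros]{Ros} G.~Rosso, $\Ll$-invariant for Siegel-Hilbert forms, \emph{Doc. Math.} 20 (2015); arXiv:1412.5671.
\bibitem[Ta\"i1]{Tai1} O.~Ta\"ibi, Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups, \emph{J. Eur. Math. Soc.} 21 (2019).
\bibitem[Ta\"i2]{Tai2} O.~Ta\"ibi, Eigenvarieties for classical groups and complex conjugations in Galois representations, \emph{Math. Res. Lett.} 23 (2016).
\bibitem[Tay]{Tay} R.~Taylor, The image of complex conjugation in $l$-adic representations associated to automorphic forms, \emph{Algebra Number Theory} 6 (2012).
\bibitem[Tho]{Tho} J.~Thorne, On the vanishing of adjoint Bloch-Kato Selmer groups of irreducible automorphic Galois representations, arXiv:2207.04925.
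\end{thebibliography}
\end{document}
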